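# A short proof of the Pavlides–Wellner theorem on multivariate scale mixtures of uniform densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the existence, almost sure uniqueness, Fenchel characterization and strong consistency of the maximum likelihood estimator for multivariate scale mixtures of uniform densities. One application of the Cauchy–Binet formula gives uniqueness, the bound on the number of atoms, and the exact equality case of the Fenchel conditions. One application of the Cauchy–Schwarz inequality reduces consistency to the ordinary strong law of large numbers.

## 1. The theorem

Vectors are ordered coordinatewise. Write $|y|=y_1\cdots y_d$ and $\mathbf 1=(1,\dots,1)$. For a probability measure $G$ on $(0,\infty)^d$, let

$$
f_G(x)=\int \frac{1\{x\le y\}}{|y|}\,dG(y),\qquad x\in(0,\infty)^d .
$$

This is a Borel probability density. It is nonincreasing in each coordinate, and $f_G(x)\le 1/|x|$.

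Given data $X_1,\dots,X_n\in(0,\infty)^d$, we call $G$ an *MLE* if it maximizes

$$
\ell(G)=\frac1n\sum_{i=1}^n\log f_G(X_i).
$$

The *grid* is the finite set of points $(X_{i_1,1},\dots,X_{i_d,d})$ with $1\le i_1,\dots,i_d\le n$. The *Fenchel conditions* on $G$ are

$$
\frac1n\sum_{i=1}^n\frac{1\{X_i\le y\}}{f_G(X_i)}\le |y|\quad\text{for all }y\in(0,\infty)^d, \tag{F1}
$$

$$
\text{equality holds in (F1) at }y\iff G(\{y\})>0. \tag{F2}
$$

Condition (F1) includes the requirement that every $f_G(X_i)$ is positive.

The right side of (F2) can also be expressed through the density. Let $V_f[x,z)$ be the $d$-fold mixed difference of $f$ over the box $[x,z)$. Inclusion–exclusion gives

$$
(-1)^dV_{f_G}[x,z)=\int_{[x,z)}|y|^{-1}\,dG(y). \tag{1}
$$

Hence $(-1)^d\lim_{\varepsilon\downarrow0}V_{f_G}[y,y+\varepsilon\mathbf 1)=G(\{y\})/|y|$, which is positive exactly at the atoms of $G$.

**Theorem.** Let $n,d\ge1$.

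**(a)** For every data set an MLE exists, and every MLE is concentrated on the grid. A measure $G$ is an MLE if and only if it satisfies (F1).

**(b)** For Lebesgue-almost every data set, the MLE is unique, has at most $n$ atoms, and is characterized by (F1) and (F2). In particular, this holds almost surely for an i.i.d. sample from a density.

**(c)** Let $X_1,X_2,\dots$ be i.i.d. with density $f_0=f_{G_0}$, where $G_0$ is arbitrary. Let $\hat G_n$ be an MLE for the first $n$ observations, and put $\hat f_n=f_{\hat G_n}$. With probability one:

- $\hat f_n\to f_0$ in $L_1$ and in Hellinger distance;
- $\hat f_n(x)\to f_0(x)$ at every continuity point of $f_0$, and hence almost everywhere;
- $\hat G_n\to G_0$ weakly.

This contains the main result of Pavlides and Wellner [PW], namely their Theorem 3.1 and Proposition 3.5. Numbering and comments refer to the arXiv version of [PW]. Their separate minimax lower bound is reproved in the appendix.

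## 2. Previous proofs and what is new

The only earlier proof of this result that I know is the one in [PW]. Kim, Kur and Guntuboyina [KKG] cite it and use bracketing entropy to obtain convergence rates under additional assumptions on $f_0$. Seregin [S] and Wang [W] prove almost sure uniqueness for $k$-monotone and Gaussian mixtures, by arguments specific to those kernels.

The standard proofs of consistency in related mixture models use either compactness of a space of measures [J, Pf, GJW] or a uniform law of large numbers [vdG]. The proof below needs neither.

| Conclusion | Proof in [PW] | Proof here |
|---|---|---|
| Existence and grid support | Compact convex hull of the likelihood vectors; a competing density built from mixed differences | Maximize on a finite simplex, then round down |
| Uniqueness and at most $n$ atoms | Normal cones, exposed faces and integer relations | Lemma 1 |
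| Equality in (F1) forces an atom | Stated, with no separate argument | The same application of Lemma 1 |
| Consistency | Pfanzagl's theorem, vague compactness, semicontinuity, an inversion formula, measurability of uncountable suprema, and Glick's theorem | Inequality (7), the strong law, and characteristic functions |

Two arguments are new, to my knowledge. Section 4 obtains all of (b) from a single nonzero polynomial in the data for each combinatorial configuration. Section 5 bounds the $L_1$ error directly in terms of an explicit local average of the sample.

Several ingredients are known:

- The gradient criterion in Section 3 is Lindsay's [L].
- The observation that grid volumes are distinct monomials in the data underlies the uniqueness proof in [PW].
- The bilinear form in Lemma 1 is a rescaled version of one used by Kummer and Vinzant [KV] for reciprocal linear spaces. We need only an elementary part of their result.
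- Inequality (5) is a standard starting point for consistency, as in [GJW].
- Identifying scale mixtures through characteristic functions goes back to Teicher [T].

No result from these papers is assumed below.

## 3. Proof of (a)

Put $a(y)=(1\{X_i\le y\})_{i=1}^n\in\{0,1\}^n$. For $G$ with $\ell(G)>-\infty$, define

$$
v_i=\frac1{nf_G(X_i)},\qquad D_G(y)=\frac{a(y)\cdot v}{|y|}.
$$

Thus (F1) says $D_G\le1$. Differentiation gives

$$
\frac{d}{d\varepsilon}\,\ell\big((1-\varepsilon)G+\varepsilon\delta_y\big)\Big|_{\varepsilon=0+}=D_G(y)-1. \tag{2}
$$

For any probability measure $H$, the inequality $\log t\le t-1$ gives

$$
\ell(H)-\ell(G)\le\frac1n\sum_{i=1}^n\frac{f_H(X_i)}{f_G(X_i)}-1=\int(D_G-1)\,dH, \tag{3}
$$

with equality only if $f_H(X_i)=f_G(X_i)$ for all $i$. By (2) and (3), $G$ is an MLE if and only if $D_G\le1$.

Now choose $G$ to maximize the continuous function $\prod_i f_G(X_i)$ over the simplex of probability measures on the grid. The maximum is positive, as the point mass at the largest grid point shows. By (2), $D_G\le1$ on the grid.

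Let $y$ lie off the grid. If $a(y)=0$, then $D_G(y)=0$. Otherwise, round each coordinate of $y$ down to the nearest observed value of that coordinate. This gives a grid point $y'$ with $a(y')=a(y)$ and $|y'|<|y|$, so $D_G(y)<D_G(y')\le1$. Therefore $G$ is an MLE, and its *contact set*

$$
C=\{y:D_G(y)=1\}=\{y:a(y)\cdot v=|y|\}
$$

lies in the grid.

If $H$ is any MLE, the left side of (3) is zero and the right side is at most zero. Consequently,

$$
H(C)=1\quad\text{and}\quad f_H(X_i)=f_G(X_i)\ \text{ for all }i. \tag{4}
$$

This proves (a). ∎

## 4. Proof of (b)

For a positive vector $u$, write $1/u$ for its coordinatewise reciprocal.

**Lemma 1.** Let $A$ be a real $n\times m$ matrix of rank $m\ge1$, and let

$$
U=\{u\in(0,\infty)^n: 1/u\text{ lies in the column space of }A\}.
$$

There is a polynomial $P_A$ on $n\times m$ matrices such that $P_A(A)\ne0$, and $P_A(M)=0$ whenever $M^{\mathsf T}v=0$ for some $v\in U$.

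*Proof.* If $U$ is empty, take $P_A=1$. Otherwise, let $I$ range over the sets of $m$ rows for which the minor $\det A_I$ is nonzero. Put $\xi(u)=(\prod_{i\in I}u_i)_I$, and let $E$ be the span of $\{\xi(u):u\in U\}$. Define a bilinear form on $E$ by

$$
B_M(p,q)=\sum_I\det M_I\,\det A_I\;p_Iq_I .
$$

Let $P_A(M)$ be its determinant in a fixed basis of $E$. This is a polynomial in $M$. The form $B_A$ is positive definite, so $P_A(A)>0$.

Suppose $M^{\mathsf T}v=0$ with $v\in U$. For any $u\in U$, the Cauchy–Binet formula gives

$$
B_M(\xi(v),\xi(u))=\det\big(M^{\mathsf T}\operatorname{diag}(v)\operatorname{diag}(u)A\big).
$$

Write $1/u=Aw$, where necessarily $w\neq0$. The matrix on the right sends $w$ to $M^{\mathsf T}v=0$, so its determinant vanishes. Since the vectors $\xi(u)$ span $E$, the nonzero vector $\xi(v)$ lies in the kernel of $B_M$. Hence $P_A(M)=0$. ∎

**The exceptional set.** Regard the $nd$ coordinates $X_{i,j}$ as variables. Consider any choice of

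- vectors $a_0,\dots,a_m\in\{0,1\}^n$ such that $A=(a_1,\dots,a_m)$ has rank $m\ge1$, and
- distinct monomials $\mu_0,\dots,\mu_m$ of the form $X_{i_1,1}\cdots X_{i_d,d}$.

Let $M(X)$ be the matrix with columns $\mu_0a_r-\mu_ra_0$ for $1\le r\le m$. Here the vectors $a_r$ are fixed and do not vary with $X$.

The polynomial $P_A(M(X))$ is not identically zero. Indeed, set the $d$ variables occurring in $\mu_0$ equal to $1$ and all other variables equal to $0$. Then $\mu_0=1$ and $\mu_1=\dots=\mu_m=0$, so $M(X)=A$.

There are finitely many choices, and the zero set of a nonzero polynomial is Lebesgue-null. So for almost every data set, none of these polynomials vanishes. Fix such a data set.

**The contact set.** Take $G$, $v$ and $C$ from Section 3. Choose atoms $y_1,\dots,y_m$ of $G$ such that $a(y_1),\dots,a(y_m)$ form a basis of the span of $\{a(y):G(\{y\})>0\}$. Let $A$ have these columns. The points $y_r$ lie in $C$ by (4), and

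$$
1/v=n\sum_y \frac{G(\{y\})}{|y|}\,a(y)
$$

lies in the column space of $A$.

Suppose that $C$ contains a further point $y_0$. Let $M$ have columns $|y_0|\,a(y_r)-|y_r|\,a(y_0)$ for $1\le r\le m$. By the definition of $C$,

$$
(M^{\mathsf T}v)_r=|y_0|\,|y_r|-|y_r|\,|y_0|=0 .
$$

Lemma 1 gives $P_A(M)=0$. But $y_0,\dots,y_m$ are distinct grid points, so their volumes are the values of distinct monomials $\mu_0,\dots,\mu_m$. This contradicts the choice of the data set.

Hence $C=\{y_1,\dots,y_m\}$. These points are atoms of $G$ and $G(C)=1$, so (F2) holds and $G$ has exactly $m\le n$ atoms.

Finally, by (4), any MLE $H$ is concentrated on $C$ and satisfies

$$
\sum_{r=1}^m\frac{H(\{y_r\})-G(\{y_r\})}{|y_r|}\,a(y_r)=0 .
$$

Linear independence gives $H=G$. Together with (a), this proves (b). ∎

**Remark.** Condition (F2) does not follow from optimality and uniqueness alone. For $d=1$ and data $(X_1,X_2)=(1,2)$, the unique MLE is $\delta_2$, yet equality holds in (F1) at $y=1$. The polynomial above that excludes this data set is a multiple of $2X_1-X_2$.

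## 5. Proof of (c)

Integrating $D_{\hat G_n}\le1$ against $G_0$ gives

$$
\frac1n\sum_{i=1}^n\frac{f_0(X_i)}{\hat f_n(X_i)}\le1. \tag{5}
$$

**Convergence in $L_1$ and Hellinger distance.** Fix $\delta>0$, and define on $(0,\infty)^d$

$$
k_n(x)=\frac1{n\delta^d}\sum_{i=1}^n f_0(X_i)\,1\{X_i\in(x,x+\delta\mathbf 1]\},
\qquad g_n=\min\big(f_0,\sqrt{k_n}\big).
$$

Put $\varepsilon_n=1-\int g_n=\|f_0-g_n\|_1$.

The set of $x$ with $X_i\in(x,x+\delta\mathbf 1]$ has volume at most $\delta^d$. On this set, $\hat f_n(x)\ge\hat f_n(X_i)>0$ by monotonicity. So $g_n$ vanishes wherever $\hat f_n$ does, and with the convention $0/0=0$, (5) gives

$$
\int\frac{g_n^2}{\hat f_n}\le\int\frac{k_n}{\hat f_n}\le\frac1n\sum_{i=1}^n\frac{f_0(X_i)}{\hat f_n(X_i)}\le1. \tag{6}
$$

Since $\int\hat f_n=1$, the Cauchy–Schwarz inequality and (6) yield

$$
\|\hat f_n-g_n\|_1^2\le\int\frac{(\hat f_n-g_n)^2}{\hat f_n}
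=1-2\int g_n+\int\frac{g_n^2}{\hat f_n}\le2\varepsilon_n .
$$

Therefore

$$
\|\hat f_n-f_0\|_1\le\sqrt{2\varepsilon_n}+\varepsilon_n. \tag{7}
$$

The right side does not involve the estimator.

For fixed $x$, $k_n(x)$ is an average of i.i.d. variables bounded by $\delta^{-d}f_0(x)$. By the strong law, almost surely

$$
k_n(x)\to\delta^{-d}\int_{(x,x+\delta\mathbf 1]}f_0^2\ \ge\ f_0(x+\delta\mathbf 1)^2 .
$$

By Fubini's theorem, almost surely this holds for almost every $x$. At such $x$ we have $\liminf g_n(x)\ge f_0(x+\delta\mathbf 1)$. Fatou's lemma now gives, almost surely,

$$
\limsup_n\varepsilon_n\le1-\int f_0(x+\delta\mathbf 1)\,dx=\Pr\Big(\min_jX_{1,j}\le\delta\Big).
$$

The right side tends to $0$ along $\delta=1,\frac12,\frac13,\dots$. By (7), $\|\hat f_n-f_0\|_1\to0$ almost surely. Hellinger convergence follows from $(\sqrt s-\sqrt t)^2\le|s-t|$.

The rest of the proof is deterministic, on the event that $\|\hat f_n-f_0\|_1\to0$.

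**Pointwise convergence.** For $0<\delta<\min_jx_j$, monotonicity gives

$$
\delta^{-d}\int_{(x,x+\delta\mathbf 1]}\hat f_n\ \le\ \hat f_n(x)\ \le\ \delta^{-d}\int_{(x-\delta\mathbf 1,x]}\hat f_n .
$$

Let $n\to\infty$ and then $\delta\downarrow0$. This shows that $\hat f_n(x)\to f_0(x)$ at every continuity point of $f_0$.

By dominated convergence, $f_0$ is continuous at $x$ unless some $x_j$ is an atom of the $j$th marginal of $G_0$. Its discontinuities therefore lie in countably many hyperplanes, which form a null set.

**Weak convergence.** For $t\in\mathbb R^d$, write $x^{\mathrm it}=\exp(\mathrm i\sum_jt_j\log x_j)$. Fubini's theorem gives, for every $G$,

$$
\int y^{\mathrm it}\,dG(y)=\prod_{j=1}^d(1+\mathrm it_j)\int x^{\mathrm it}f_G(x)\,dx .
$$

Since $x^{\mathrm it}$ has modulus one, $L_1$ convergence implies $\int y^{\mathrm it}\,d\hat G_n\to\int y^{\mathrm it}\,dG_0$ for every $t$. Lévy's continuity theorem, in the coordinates $\log y_j$, gives $\hat G_n\to G_0$ weakly. This completes the proof of the theorem. ∎

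## Appendix. The local minimax lower bound

This is Proposition 4.1 of [PW], with their stated constant. It is independent of the theorem. As in [PW], we use Le Cam's two-point method, and for $d\ge2$ we use their perturbation, written as a product.

**Proposition.** Let $f=f_G$ be positive and continuous near $x_0$, with a continuous mixed derivative $\partial_1\cdots\partial_df$ there. Suppose that $\beta=(-1)^d\partial_1\cdots\partial_df(x_0)>0$. Then there are scale mixtures of uniform densities $f_n$ such that all estimators $T_n$ satisfy

$$
\liminf_n\,n^{1/3}\max_{g\in\{f,f_n\}}\mathbb E_g|T_n-g(x_0)|\ \ge\ \frac{e^{-1/3}}{2^d}\big(3^{d-1}\beta f(x_0)\big)^{1/3}.
$$

*Proof.* For $d\ge2$ let $\varphi(u)=(1-|u|)_+$, and for $d=1$ let $\varphi(u)=(1+u)1\{-1\le u\le0\}$. Then $\kappa=(\int\varphi^2)^d$ equals $(2/3)^d$ and $1/3$, respectively. Fix $\theta\in(0,1)$ and set

$$
r^d=\Big(\frac{f(x_0)}{n\beta^2\kappa}\Big)^{1/3},\qquad
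b_n(x)=\theta\beta r^d\prod_{j=1}^d\varphi\Big(\frac{x_j-x_{0,j}}r\Big),\qquad
f_n=\frac{f+b_n}{1+m_n},
$$

where $m_n=\int b_n=O(n^{-2/3})$.

We first check that $f_n$ is in the model. We have $f(x)=\nu[x,\infty)$ with $d\nu=dG/|y|$. By (1), $\nu$ has density $(-1)^d\partial_1\cdots\partial_df$ near $x_0$. Likewise $b_n(x)=\lambda_n[x,\infty)$, where the signed measure $\lambda_n$ has density $\theta\beta\prod_j[-\varphi'((y_j-x_{0,j})/r)]$, plus a positive atom at $x_0$ when $d=1$.

This density is at most $\theta\beta$ in absolute value, and its support shrinks to $x_0$. So $\nu+\lambda_n\ge0$ for large $n$. Then $f_n$ is the mixture with mixing measure $|y|\,d(\nu+\lambda_n)/(1+m_n)$, which has total mass $\int f_n=1$.

Put $\Delta_n=|f_n(x_0)-f(x_0)|$ and $s_n=\int b_n^2/f$. By the choice of $r$,

$$
n^{1/3}\Delta_n\to\theta\big(\beta f(x_0)/\kappa\big)^{1/3},\qquad ns_n\to\theta^2<1 .
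$$

Since $1+t/2-t^2/8\le\sqrt{1+t}\le1+t/2$ for $t\ge0$,

$$
\int\sqrt{ff_n}\ \ge\ \frac{1+m_n/2-s_n/8}{\sqrt{1+m_n}}\ \ge\ 1-\frac{s_n}8 .
$$

Let $p,q$ be the joint densities of the sample under $f$ and $f_n$, and let $\omega=\int\min(p,q)$. For large $n$, Cauchy–Schwarz gives

$$
\omega(2-\omega)\ge\Big(\int\sqrt{pq}\Big)^2\ge(1-s_n/8)^{2n}\ge1-\frac{ns_n}4\ge\frac34 .
$$

Thus $\omega\ge1/2$. By the triangle inequality, the two risks sum to at least $\omega\Delta_n$, so the larger is at least $\Delta_n/4$. The lower limit in the proposition is therefore at least $\frac\theta4(\beta f(x_0)/\kappa)^{1/3}$.

Finally, $1/(64\kappa)>3^{d-1}/(e\,8^d)$. This inequality reads $3e>8$ when $d=1$, and $3e\,4^d>64$ when $d\ge2$. Any fixed $\theta$ close enough to $1$ gives the stated constant. ∎
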